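\documentclass[10pt]{amsart}
\usepackage{amssymb,bm}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\co}{\mathcal O}
\newcommand{\kk}{{\bm{k}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\interior}{\mathrm{int}}
\newcommand{\bndry}{\mathrm{bnd}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{BigThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{subsection}
\renewcommand{\theBigThm}{\Alph{BigThm}}

\begin{document}

\title[Kudla's Green function at the boundary]{Kudla's Green function at the boundary of a unitary Shimura variety}
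\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G35, 14G40}
\keywords{Shimura varieties, Arakelov theory, Green functions}

\begin{abstract}
This paper concerns Kudla's Green functions for the Kudla-Rapoport divisors on Shimura varieties of type $\mathrm{GU}(n-1,1)$. Howard proved that, once explicit boundary components are added to the divisors, these functions define classes in the Burgos-Kramer-K\"uhn arithmetic Chow group of the toroidal compactification.

We give a short proof, whose analytic content is one elementary inequality and one application of Poisson summation. It yields a formula for the Green function near the boundary with an exponentially small error. In particular, the Green function becomes continuous across the boundary when its logarithmic singularities are removed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk\subset\C$ is an imaginary quadratic field whose discriminant $-d_\kk$ is odd, and $n$ is a positive integer.

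\subsection{Arithmetic Kudla-Rapoport divisors}

Let $\mathcal{M}=\mathcal{M}_{(1,0)}\times_{\co_\kk}\mathcal{M}_{(n-1,1)}$ be the regular integral model studied in \cite{howardII}. It classifies pairs $(A_0,A)$ of principally polarized abelian schemes with $\co_\kk$-action, of signatures $(1,0)$ and $(n-1,1)$, the latter in the sense of Kr\"amer. Write $\mathcal{M}^*$ for its toroidal compactification. For an integer $m\neq0$, the $\co_\kk$-linear maps $A_0\to A$ of norm $m$ determine the Kudla-Rapoport divisor $\mathcal{Z}(m)$, whose closure in $\mathcal{M}^*$ is denoted $\mathcal{Z}^*(m)$. A construction of Kudla \cite{kudla97}, adapted to this setting in \cite{howardI}, attaches to each $v\in\R^+$ a Green function $\Gr(m,v)$ for $\mathcal{Z}(m)$ on the open orbifold $\mathcal{M}(\C)$.

Every geometric component $\mathcal{C}$ of the boundary determines a positive definite Hermitian lattice $\Lambda$ of rank $n-2$; see Section \ref{ss:coordinates}. Let $\Lambda(m)$ be the set of its vectors of norm $m$, and put
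\[
\Ind_\mathcal{C}(m)=\#\Lambda(m),
\qquad
\mathcal{B}(m,v)=\frac{1}{4\pi v}\sum_\mathcal{C}\Ind_\mathcal{C}(m)\cdot\mathcal{C}.
\]
We will see that $\mathcal{B}(m,v)$ is defined over $\kk$, so that taking its closure gives a real divisor on $\mathcal{M}^*$. Our purpose is to give a new proof of the theorem to which the main part of \cite{howardII} is devoted. It appears there as Theorem B and, in its local form, as Theorem 3.7.4.

\begin{BigThm}[Howard]\label{Big A}
Let $m\neq0$ and $v\in\R^+$. Then $\Gr(m,v)$ is a Green function for $\mathcal{Z}^*(m)+\mathcal{B}(m,v)$ in the sense of Section \ref{ss:chow}, with bounded error term. Hence there is a class
\[
\widehat{\mathcal{Z}}(m,v)=\big(\mathcal{Z}^*(m)+\mathcal{B}(m,v),\Gr(m,v)\big)\in\widehat{\mathrm{CH}}^1_\R(\mathcal{M}^*).
\]
\end{BigThm}

The stack $\mathcal{M}^*$ and the divisor $\mathcal{Z}^*(m)$ are needed to state the theorem, and we do not repeat their construction. The proof uses only their generic fibers, through the standard uniformization stated in Section \ref{ss:coordinates}. Nor do we revisit the last part of \cite{howardII}, where $\widehat{\mathcal{Z}}(m,v)$ is intersected with CM cycles by appeal to \cite{howardI}.

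\subsection{A formula near the boundary}

Along $\mathcal{C}$ there are coordinates $q\in\C$ and $u\in\Lambda\otimes_{\co_\kk}\C$ in which $\mathcal{C}$ has the equation $q=0$. We deduce Theorem \ref{Big A} from the following sharper statement (Theorem \ref{Thm:expansion} below).

\begin{BigThm}\label{Big B}
There are an elliptic curve $\C/\Omega$ and a function $g$ on it, smooth apart from a singularity $-\log|w|^2$ at the origin, such that near any point of $\mathcal{C}$
\[
\Gr(m,v)=-\frac{\Ind_\mathcal{C}(m)}{4\pi v}\big(\log|q|^2+\pi\langle u,u\rangle\big)+\sum_{b\in\Lambda(m)}g(\langle u,b\rangle)+N.
\]
Here $N$, and each of its derivatives in the real and imaginary parts of $\log q$ and $u$, is $O(|q|^\kappa)$ for some $\kappa>0$.
\end{BigThm}

The function $\Gr(m,v)$ is a sum over vectors in a lattice of signature $(n-1,1)$. Following Howard, we separate the vectors orthogonal to the isotropic line attached to $\mathcal{C}$ from the others. The others are disposed of by Lemma \ref{Lem:inequality}. The orthogonal vectors contribute finitely many sums of exponential integrals
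\[
G(w,t)=\sum_{a\in\Omega}\beta_1\big(\pi|w+a|^2/t\big),
\]
and the difficulty is to understand these as $t\to\infty$. In \cite[Section 3.6]{howardII} the sum is compared with an integral. The discrepancy is cut into four pieces, which are bounded by Fourier analysis and Euler-Maclaurin summation, and the first and second derivatives are then estimated one by one with the help of four further lattice sums. We observe instead that $\partial G/\partial t$ is the heat kernel of $\C/\Omega$, and integrate its Fourier expansion in $t$. The logarithmic singularities all end up in the constant of integration $g(w)$, which requires no estimate, and derivatives of all orders are controlled at once.

The rationality of $\mathcal{B}(m,v)$ is obtained in \cite{howardII} from the theory of complex multiplication. Here it follows because $\Ind_\mathcal{C}(m)$ is the largest multiplicity of $\mathcal{Z}^*(m)$ at a point of $\mathcal{C}$.

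The tools are classical. Our formula for $G$ is Ewald's decomposition \cite{ewald} of the Green function of a flat torus, read in the opposite direction. The Fourier expansion of the heat kernel already occurs in \cite[Lemma 3.6.4]{howardII}, where it serves to bound derivatives. More generally, Poisson summation along an isotropic sublattice is the usual way to study a theta series at a cusp \cite{borcherds}.

Among related results, Ehlen and Sankaran \cite{ES} express $\Gr(m,v)$ as a regularized theta lift and supply a class for $m=0$; for $m\neq0$ they invoke Howard's theorem. Bruinier, Howard, and Yang \cite{BHY} prove the analogue of Theorem \ref{Big A} for automorphic Green functions. Over a one-dimensional base, Kudla's functions are analyzed at the cusps by Du and Yang \cite{DY} for modular curves, and by Garc\'ia \cite{garcia} for degenerating Hodge structures. We know of no earlier proof of Theorem \ref{Big A} other than Howard's, and have not found Theorem \ref{Big B} in the literature.

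\subsection{Notation}

Hermitian forms are linear in the first variable. For a Hermitian $\co_\kk$-lattice $L$ we set $L_\C=L\otimes_{\co_\kk}\C$ and $L(m)=\{f\in L:\langle f,f\rangle=m\}$. On a positive definite space $|x|^2=\langle x,x\rangle$. The integer $m\neq0$ and the parameter $v$ are fixed. Constants implied by $O$, $\ll$, and $\gg$ may depend on the region and on the derivative under consideration, but never on the point of the region or on the index of summation.

\section{Arithmetic divisors}

This section recalls the definitions and fixes coordinates at the boundary.

\subsection{Arithmetic Chow groups}\label{ss:chow}

We use the version of the theory of \cite{BKK} adopted in \cite[Section 3.1]{howardII}. Local statements on $\mathcal{M}^*(\C)$ refer to orbifold charts.

A smooth form on the complement of the boundary has \emph{log-log growth} if each boundary point has coordinates $q,u_1,\dots,u_{n-2}$, with the boundary given by $q=0$, in which the form is a polynomial in
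\begin{equation}\label{frame}
\frac{dq}{q\log|q|},\qquad\frac{d\overline q}{\overline q\log|q|},\qquad du_j,\qquad d\overline u_j
\end{equation}
with coefficients $O(\log\log|q|^{-1})$. This property survives the substitution $q\mapsto q^k$, and hence the addition of level structure.

\begin{Def}\label{Def:green}
Let $\mathcal{Z}=\sum m_i\mathcal{Z}_i$ be a divisor on $\mathcal{M}^*$ with real coefficients. A smooth real function $\Gr$ on $\mathcal{M}(\C)\smallsetminus\mathcal{Z}(\C)$ is a \emph{Green function} for $\mathcal{Z}$ if the following holds locally on $\mathcal{M}^*(\C)$. For local equations $\psi_i$ of the $\mathcal{Z}_i(\C)$, the \emph{error term}
\[
\mathcal{E}=\Gr+\sum m_i\log|\psi_i|^2
\]
extends smoothly to the complement of the boundary, and $\mathcal{E}$, $\partial\mathcal{E}$, $\overline\partial\mathcal{E}$, $\partial\overline\partial\mathcal{E}$ have log-log growth.
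\end{Def}

The group $\widehat{\mathrm{CH}}^1_\R(\mathcal{M}^*)$ is the space of such pairs $(\mathcal{Z},\Gr)$, modulo the real span of the pairs $(\mathrm{div}(\phi),-\log|\phi|^2)$ coming from rational functions $\phi$.

\subsection{Coordinates at the boundary}\label{ss:coordinates}

The complex points of $\mathcal{M}^*$ and $\mathcal{Z}(m)$ are described as follows. For (1) see \cite{KR}. Statement (2) is the construction of \cite{AMRT}, which agrees with the algebraic compactification by \cite{lan}.
\begin{enumerate}
\item
Each connected component of $\mathcal{M}(\C)$ is uniformized by the space $\mathcal{D}$ of negative lines in $L_\C$, for a self dual Hermitian lattice $L$ of signature $(n-1,1)$. The uniformizing group is an extension of $\Gamma=\Aut(L)$ by a finite group acting trivially. The pullback of $\mathcal{Z}(m)$ to $\mathcal{D}$ is $\sum_{f\in L(m)}\mathcal{D}(f)$, where $\mathcal{D}(f)$ consists of the lines orthogonal to $f$.
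\item
The boundary components $\mathcal{C}$ of this connected component correspond to the $\Gamma$-orbits of isotropic direct summands $\mathfrak{a}\subset L$ of rank one. Let $C_\Gamma$ be the intersection of $\Gamma$ with the center of the unipotent radical of the stabilizer of $\mathfrak{a}_\C$. Then $C_\Gamma\backslash\mathcal{D}$ is a bundle of punctured disks. Filling in the punctures gives an orbifold chart of $\mathcal{M}^*(\C)$ around the zero section, and the zero section maps onto $\mathcal{C}$.
\end{enumerate}

There is no boundary if $n=1$. Otherwise fix $\mathcal{C}$ and $\mathfrak{a}$. As $\mathfrak{a}^\perp/\mathfrak{a}$ is projective, we may write $\mathfrak{a}^\perp=\mathfrak{a}\oplus\Lambda$. This $\Lambda\cong\mathfrak{a}^\perp/\mathfrak{a}$ is the positive definite lattice of the introduction. Scale a basis vector $e$ of $\mathfrak{a}_\C$ so that the lattice
\[
\Omega=\{a\in\C:\overline ae\in\mathfrak{a}\}
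\]
has covolume $1$, and choose an isotropic $e'\in L_\C$ orthogonal to $\Lambda$ with $\langle e,e'\rangle=1$. Every $f\in L$, and a unique vector $h$ on each negative line, can be written
\[
f=\overline ae+b+\overline ce',\qquad h=ze+u+e'
\]
with $a,c,z\in\C$ and $b,u\in\Lambda_\C$. Set
\begin{equation}\label{xi psi}
\xi=-\langle h,h\rangle=-2\Re z-|u|^2,\qquad\Psi_f=\langle h,f\rangle=a+\langle u,b\rangle+cz.
\end{equation}
Thus $\mathcal{D}=\{(z,u):\xi>0\}$, and $\mathcal{D}(f)$ is the divisor of $\Psi_f$. By self duality $L\to\Hom_{\co_\kk}(\mathfrak{a},\co_\kk)$ is onto, so $c=\langle e,f\rangle$ runs over the lattice $\overline\Omega{}^{-1}=\{c\in\C:c\overline\Omega\subset\co_\kk\}$.

The center in (2) consists of the maps $f\mapsto f+is\langle f,e\rangle e$ with $s\in\R$, which act on $\mathcal{D}$ by $z\mapsto z+is$. Such a map preserves $L$ exactly when $is\,\Omega^{-1}\subset\overline\Omega$, that is, when $is\in\Omega\overline\Omega$. Since $\Omega$ is a complex multiple of a fractional ideal, and $\co_\kk$ has covolume $\sqrt{d_\kk}/2$, we have $\Omega\overline\Omega=(2/\sqrt{d_\kk})\co_\kk$. Since $d_\kk$ is odd, $\co_\kk\cap i\R=i\sqrt{d_\kk}\,\Z$. The condition is therefore $s\in2\Z$, and the chart in (2) has coordinates $q=e^{\pi z}$ and $u$. In these coordinates
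\begin{equation}\label{xi q}
\pi\xi=-\log|q|^2-\pi|u|^2.
\end{equation}

\subsection{Green functions}\label{ss:green}

Let $\beta_1(x)=\int_x^\infty e^{-y}\,dy/y$. From $\beta_1'(x)=-e^{-x}/x$ we see that $\beta_1(x)+\log x$ extends smoothly to $\R$, and that for all $k\ge0$ and $x_0>0$
\begin{equation}\label{beta decay}
\beta_1^{(k)}(x)=O(e^{-x})\qquad(x\ge x_0).
\end{equation}
Kudla's function is the $\Gamma$-invariant function on $\mathcal{D}$ whose value on the line $\C h$ is
\begin{equation}\label{green def}
\Gr(m,v)=\sum_{f\in L(m)}\beta_1(4\pi vR_f),\qquad R_f=\frac{|\langle h,f\rangle|^2}{-\langle h,h\rangle}.
\end{equation}
In our coordinates $R_f=|\Psi_f|^2/\xi$.

We recall why this is a Green function for $\mathcal{Z}(m)$ away from the boundary. Fix a norm $\|\cdot\|$ on $L_\C$. The form $f\mapsto\langle f,f\rangle+2R_f$ is positive definite, as it results from reversing the sign of the Hermitian form on $\C h$. So on a compact subset of $\mathcal{D}$ we have $R_f\gg\|f\|^2$ for all but finitely many $f\in L(m)$, while each derivative of $R_f$ is $O(\|f\|^2)$. By (\ref{beta decay}) these $f$ contribute a smooth function. Each remaining term is $-\log|\langle h,f\rangle|^2$ plus a smooth function, for a holomorphic choice of $h$.

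\section{Behavior near the boundary}

Keep the component $\mathcal{C}$ and the coordinates of Section \ref{ss:coordinates}. As in \cite{howardII}, write
\[
\Gr(m,v)=\Gr^\interior+\Gr^\bndry,
\]
where $\Gr^\interior$ collects the terms of (\ref{green def}) with $c\neq0$, and $\Gr^\bndry$ those with $c=0$.

Fix any $r>0$. For $T\ge2$, which we enlarge when necessary, we work on the region
\[
S=\{(z,u):|\Im z|<2,\ |u|<r,\ \xi>T\}.
\]
On $S$ we have $|z|\ll\xi$. The image of $S$ in the chart is the complement of $q=0$ in the open set
\[
U=\{(q,u):|u|<r,\ |q|^2<e^{-\pi(T+|u|^2)}\},
\]
and as $r$ grows these open sets cover the zero section. Call a function \emph{negligible} if it is smooth on $S$ and there is a $\kappa>0$ such that the function, and each of its partial derivatives in the real coordinates of $(z,u)$, is $O(e^{-\kappa\xi})$.

\subsection{The interior terms}

\begin{Prop}\label{Prop:interior}
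For large $T$, the function $\Gr^\interior$ is negligible.
\end{Prop}

This rests on the following inequality.

\begin{Lem}\label{Lem:inequality}
For large $T$, we have $R_f\gg\xi+\|f\|$ on $S$ for all $f\in L(m)$ with $c\neq0$.
\end{Lem}

\begin{proof}
As $c$ lies in a lattice, $|c|\gg1$, and we may take $T$ so large that $|c|^2T\ge2m$ for all $c\neq0$. The vector $f-\overline ch$ is the sum of $b-\overline cu$ and a multiple of $e$. Computing its norm in two ways gives
\[
m-2\Re(\overline c\,\Psi_f)-|c|^2\xi=|b-\overline cu|^2,
\]
and therefore
\[
2|c|\,|\Psi_f|\ge\tfrac12|c|^2\xi+|b-\overline cu|^2.
\]
The right side is at least $\frac12|c|^2\xi$. Since $\xi\ge2$, it is also at least $2|c|\,|b-\overline cu|$. Hence
\[
|c|\,\xi\le4|\Psi_f|\qquad\text{and}\qquad|b-\overline cu|\le|\Psi_f|.
\]
The first inequality shows that $\xi$, $c$, and $cz$ are $O(|\Psi_f|)$. The second then gives the same bound for $b$, and (\ref{xi psi}) gives it for $a$. Thus $|\Psi_f|\gg\xi+\|f\|$, and
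\[
R_f=\frac{|\Psi_f|}{\xi}\cdot|\Psi_f|\gg\xi+\|f\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:interior}]
Both $|\Psi_f|^2$ and $\xi$ are polynomials in the real coordinates of $f$, $z$, and $u$, and $\xi\ge2$ on $S$. So each derivative of $R_f$ is bounded on $S$ by a polynomial in $\xi+\|f\|$. By the chain rule, (\ref{beta decay}), and Lemma \ref{Lem:inequality}, there is a $\kappa>0$ such that $\beta_1(4\pi vR_f)$ and each of its derivatives is $O(e^{-\kappa\xi}e^{-\kappa\|f\|})$. The sum of $e^{-\kappa\|f\|}$ over the lattice $L$ converges.
\end{proof}

\subsection{The boundary terms}

The vectors of $L(m)$ with $c=0$ are the $\overline ae+b$ with $a\in\Omega$ and $b\in\Lambda(m)$. Consequently
\begin{equation}\label{boundary sum}
\Gr^\bndry=\sum_{b\in\Lambda(m)}G\Big(\langle u,b\rangle,\frac{\xi}{4v}\Big),
\qquad
G(w,t)=\sum_{a\in\Omega}\beta_1\Big(\frac{\pi|w+a|^2}{t}\Big).
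\end{equation}
By (\ref{beta decay}), the series $G$ may be differentiated term by term for $w\notin\Omega$ and $t>0$. Define a smooth function on $\C\times\R^+$ by
\[
H(w,t)=\sum_{a\in\Omega\smallsetminus\{0\}}\frac{e^{-\pi t|a|^2}}{\pi|a|^2}\,e^{2\pi i\Im(\overline aw)}.
\]

\begin{Prop}\label{Prop:ewald}
The function $g=G-t+H$ is independent of $t$. It is $\Omega$-periodic and smooth on $\C\smallsetminus\Omega$, and $g(w)+\log|w|^2$ extends smoothly across $w=0$.
\end{Prop}

\begin{proof}
As $\Omega$ has covolume $1$, the characters of $\C/\Omega$ are the functions $e^{2\pi i\Im(\overline aw)}$ with $a\in\Omega$. The formula for $\beta_1'$ and Poisson summation for the Gaussian give
\[
\frac{\partial G}{\partial t}
=\frac1t\sum_{a\in\Omega}e^{-\pi|w+a|^2/t}
=\sum_{a\in\Omega}e^{-\pi t|a|^2}e^{2\pi i\Im(\overline aw)}
=1-\frac{\partial H}{\partial t}.
\]
This is the first claim. The others are read off from $g(w)=G(w,1)-1+H(w,1)$, in which the only term singular at $w=0$ is $\beta_1(\pi|w|^2)$.
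\end{proof}

\begin{Thm}\label{Thm:expansion}
For large $T$ there is a negligible function $N$, depending only on $(q,u)$, such that
\[
\Gr(m,v)=-\frac{\Ind_\mathcal{C}(m)}{4\pi v}\big(\log|q|^2+\pi|u|^2\big)+\sum_{b\in\Lambda(m)}g(\langle u,b\rangle)+N.
\]
\end{Thm}

\begin{proof}
Substitute $G=t+g-H$ into (\ref{boundary sum}) and apply (\ref{xi q}). This gives the formula with the $C_\Gamma$-invariant function
\[
N=\Gr^\interior-\sum_{b\in\Lambda(m)}H\Big(\langle u,b\rangle,\frac{\xi}{4v}\Big).
\]
The first term is negligible by Proposition \ref{Prop:interior}. Let $a_0$ be a shortest nonzero vector of $\Omega$. For $t\ge1$ and nonzero $a\in\Omega$ we have $2t|a|^2\ge t|a_0|^2+|a|^2$, so $H$ and each of its derivatives is $O(e^{-\pi|a_0|^2t/2})$, uniformly in $w$. The derivatives of positive order of $\xi$ and $\langle u,b\rangle$ are bounded on $S$. Hence the finitely many remaining terms are also negligible.
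\end{proof}

By (\ref{xi q}) we have $e^{-\pi\xi}\ll|q|^2$ on $S$, and so Theorem \ref{Big B} is proved.

\begin{Rem}
We will not need to identify $g$, but it is easy to do so. The positive function $G(\cdot,t)$ has integral $t\int_0^\infty\beta_1(x)\,dx=t$ over $\C/\Omega$. Therefore $H(\cdot,t)\to g$ in $L^1$ as $t\to0$, and $g$ has mean zero and Fourier coefficients $1/(\pi|a|^2)$ for $a\neq0$. In other words, $g$ is the classical Green function of the flat torus $\C/\Omega$, familiar from Kronecker's second limit formula.
\end{Rem}

\subsection{The arithmetic class}

By Lemma \ref{Lem:inequality}, no $\mathcal{D}(f)$ with $f\in L(m)$ and $c\neq0$ meets $S$. It follows that the pullback of $\mathcal{Z}^*(m)$ to $U$ is the locally finite sum of hyperplanes
\begin{equation}\label{local divisor}
\sum_{b\in\Lambda(m)}\sum_{a\in\Omega}\mathrm{div}\big(a+\langle u,b\rangle\big).
\end{equation}
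Indeed, the two divisors agree away from $q=0$, and neither has $q=0$ as a component. Note that every $b$ here is nonzero, because $m\neq0$.

\begin{Prop}\label{Prop:rational}
The integer $\Ind_\mathcal{C}(m)$ is the largest multiplicity of $\mathcal{Z}^*(m)$ at a complex point of $\mathcal{C}$. In particular, the divisor $\sum_\mathcal{C}\Ind_\mathcal{C}(m)\cdot\mathcal{C}$ is defined over $\kk$.
\end{Prop}

\begin{proof}
The multiplicity of (\ref{local divisor}) at the point $(0,u)$ is the number of $b\in\Lambda(m)$ with $\langle u,b\rangle\in\Omega$. This is at most $\#\Lambda(m)$, with equality at $u=0$.

The multiplicity of a divisor at a point is the order of a local equation in the completed \'etale local ring. Since $\mathcal{M}^*$, its boundary, and $\mathcal{Z}^*(m)$ are defined over $\co_\kk$, the group $\Aut(\C/\kk)$ permutes the boundary components and preserves these multiplicities. Conjugate components therefore have the same index.
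\end{proof}

Thus $\mathcal{B}(m,v)$ defines a real divisor on $\mathcal{M}^*$. Away from the boundary, the conditions of Definition \ref{Def:green} were checked in Section \ref{ss:green}. The next result checks them along the boundary, and completes the proof of Theorem \ref{Big A}.

\begin{Thm}\label{Thm:green}
Let $\psi_m$ be an equation for $\mathcal{Z}^*(m)(\C)$ near a point of $\mathcal{C}$. In a neighborhood of that point, the function
\[
\mathcal{E}=\Gr(m,v)+\log|\psi_m|^2+\frac{\Ind_\mathcal{C}(m)}{4\pi v}\log|q|^2
\]
is smooth away from $\mathcal{C}$ and extends continuously across $\mathcal{C}$. The forms $\mathcal{E}$, $\partial\mathcal{E}$, $\overline\partial\mathcal{E}$, and $\partial\overline\partial\mathcal{E}$ have bounded coefficients with respect to (\ref{frame}), and in particular have log-log growth.
\end{Thm}

\begin{proof}
By Proposition \ref{Prop:ewald} and (\ref{local divisor}), the function
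\[
\log|\psi_m|^2+\sum_{b\in\Lambda(m)}g(\langle u,b\rangle)
\]
extends smoothly to a full neighborhood of the point. Theorem \ref{Thm:expansion} now shows that $\mathcal{E}$ is the sum of $N$ and a smooth function of $(q,u)$. As $N=O(|q|^\kappa)$ for some $\kappa>0$, the first claim follows. For the second, write
\[
dq=q\log|q|\cdot\frac{dq}{q\log|q|},\qquad dz=\frac{\log|q|}{\pi}\cdot\frac{dq}{q\log|q|}.
\]
By the first identity, a form that is smooth across $q=0$ has bounded coefficients with respect to (\ref{frame}). By the second, the coefficients of $\partial N$, $\overline\partial N$, and $\partial\overline\partial N$ are $O\big(|q|^\kappa(\log|q|)^2\big)$, and so are bounded as well.
\end{proof}

Replacing $q$ by another local equation for $\mathcal{C}$ in the definition of $\mathcal{E}$ changes it by a smooth function, so the conclusion holds for every such equation.

\begin{thebibliography}{10}

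\bibitem{AMRT}
A.~Ash, D.~Mumford, M.~Rapoport, and Y.-S. Tai.
\newblock {\em Smooth compactifications of locally symmetric varieties}.
\newblock Cambridge University Press, second edition, 2010.

\bibitem{borcherds}
R.~Borcherds.
\newblock Automorphic forms with singularities on {G}rassmannians.
\newblock {\em Invent. Math.}, 132:491--562, 1998.

\bibitem{BHY}
J.~Bruinier, B.~Howard, and T.~Yang.
\newblock Heights of {K}udla-{R}apoport divisors and derivatives of {$L$}-functions.
\newblock {\em Invent. Math.}, 201:1--95, 2015.

\bibitem{BKK}
J.~I. Burgos~Gil, J.~Kramer, and U.~K{\"u}hn.
\newblock Cohomological arithmetic {C}how rings.
\newblock {\em J. Inst. Math. Jussieu}, 6:1--172, 2007.

\bibitem{DY}
T.~Du and T.~Yang.
\newblock Arithmetic {S}iegel-{W}eil formula on {$X_0(N)$}.
\newblock arXiv:1702.07917.

\bibitem{ES}
S.~Ehlen and S.~Sankaran.
\newblock On two arithmetic theta lifts.
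\newblock {\em Compos. Math.}, 154:2090--2149, 2018.

\bibitem{ewald}
P.~P. Ewald.
\newblock Die {B}erechnung optischer und elektrostatischer {G}itterpotentiale.
\newblock {\em Ann. Phys.}, 369:253--287, 1921.

\bibitem{garcia}
L.~E. Garc\'ia.
\newblock Kudla-{M}illson forms and one-variable degenerations of {H}odge structure.
\newblock arXiv:2301.08733.

\bibitem{howardI}
B.~Howard.
\newblock Complex multiplication cycles and {K}udla-{R}apoport divisors.
\newblock {\em Ann. of Math.}, 176:1097--1171, 2012.

\bibitem{howardII}
B.~Howard.
\newblock Complex multiplication cycles and {K}udla-{R}apoport divisors {II}.
\newblock {\em Amer. J. Math.}, 137:639--698, 2015.
\newblock Numbering as in arXiv:1303.0547.

\bibitem{kudla97}
S.~Kudla.
\newblock Central derivatives of {E}isenstein series and height pairings.
\newblock {\em Ann. of Math.}, 146:545--646, 1997.

\bibitem{KR}
S.~Kudla and M.~Rapoport.
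\newblock Special cycles on unitary {S}himura varieties {II}: {G}lobal theory.
\newblock {\em J. Reine Angew. Math.}, 697:91--157, 2014.

\bibitem{lan}
K.-W. Lan.
\newblock Comparison between analytic and algebraic constructions of toroidal compactifications of {PEL}-type {S}himura varieties.
\newblock {\em J. Reine Angew. Math.}, 664:163--228, 2012.

\end{thebibliography}

\end{document}
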